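\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dtv}{\mathsf{d}_{TV}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ber}{Ber}

\title[Open ASEP near a boundary: a short proof]{A short proof of the convergence of open ASEP stationary measures near a boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yang identified the half-line limits of the open ASEP stationary measure in the high and low density phases, and bounded the total variation error on the first $m$ of $n$ sites by $\theta^n(Hm)^{3m}$. We derive these theorems from a two-term recursion in the system size, which is checked by a computation on two sites. The proof uses no matrix product ansatz and no estimates of Askey--Wilson measures. It needs no genericity assumption, and it improves the bound to $K\theta^{n-m}$ in the low density phase and to $K\theta^n$ in the high density phase.
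\end{abstract}

\maketitle

\section{Introduction}

\subsection{Preface}
The open asymmetric simple exclusion process (ASEP) describes particles driven along $n$ sites between two reservoirs. Its stationary measure $\mu_n$ is usually studied through the matrix product ansatz \cite{DEHP} and the Askey--Wilson polynomials, processes and signed measures attached to it \cite{USW,BW17,WWY}. As $n\to\infty$ with the rates fixed, $\mu_n$ converges to a measure on the half-line. This goes back to Liggett \cite{Lig}, under a condition on the rates, and was developed in \cite{Gro,SW,BW17}. Yang \cite{Yang} described the limit in the high and low density phases and proved that the convergence holds in total variation on a window of order $n/\log n$.

We give an elementary proof of Yang's theorems, in a stronger form. It rests on an identity
\[
\mu_n=(1-\eta_n)\,\mu_{n-1}\otimes\rho+\eta_n\,\mu'_{n-1}\otimes\kappa .
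\]
Here $\rho$ and $\kappa$ are laws of a single site, $\mu'_{n-1}$ is the stationary measure for a modified right reservoir, and $\eta_n$ is a real number determined by the current. In the high density phase, the identity and the monotonicity of the current force $\eta_n$ to decay exponentially. Up to a summable error, lengthening the system therefore appends an independent site with law $\rho$. Reading this fact from the left end gives the high density theorem. Reading it from the right end gives the low density theorem.

\subsection{Model and results}
A configuration is $\tau\in\{0,1\}^n$, where $\tau_i=1$ means that site $i$ is occupied. A particle jumps to a vacant right neighbor at rate $1$ and to a vacant left neighbor at rate $q\in[0,1)$. Site $1$ is filled at rate $\alpha>0$ and emptied at rate $\gamma\ge0$. Site $n$ is emptied at rate $\beta>0$ and filled at rate $\delta\geq0$. As in \cite{BW17,Yang}, we write the rates uniquely as
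\begin{equation}\label{eq:rates}
\alpha=\frac{1-q}{(1+C)(1+D)},\quad \gamma=-CD\alpha,\quad
\beta=\frac{1-q}{(1+A)(1+B)},\quad \delta=-AB\beta,
\end{equation}
with $A,C\ge0$ and $B,D\in(-1,0]$. The \emph{high density phase} is $A>\max(C,1)$ and the \emph{low density phase} is $C>\max(A,1)$. The sets $AC<1$ and $AC>1$ are called the fan and shock regions.

Let $\mu_n$ be the stationary measure, and let $\mu_{n|m}$ be its marginal on the first $m$ sites. For weak convergence we pad configurations with zeros. We write $\dtv$ for half the $\ell^1$ distance and $\ber_m(p)$ for the product measure of density $p$ on $m$ sites. Put
\[
j(a)=\frac{(1-q)a}{(1+a)^2}.
\]
This function decreases strictly on $[1,\infty)$, and $j(a)=j(c)$ only if $a=c$ or $ac=1$. In the high density phase let
\[
\theta_*=\frac{j(A)}{j(\max(qA,C,1))}\in(0,1),
\]
and in the low density phase define $\theta_*$ with $A$ and $C$ exchanged.

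\begin{theorem}\label{thm:LD}
Let $C>\max(A,1)$ and $\theta\in(\theta_*,1)$. There is $K=K(A,B,C,D,q,\theta)$ such that
\begin{equation}\label{eq:LD}
\dtv\Big(\mu_{n|m},\ber_m\Big(\frac1{1+C}\Big)\Big)\le K\theta^{n-m},\qquad 1\le m\le n.
\end{equation}
In particular, $\mu_n$ converges weakly to the product measure of density $1/(1+C)$ on $\{0,1\}^{\ZZ_+}$.
\end{theorem}

\begin{theorem}\label{thm:HD}
Let $A>\max(C,1)$ and $\theta\in(\theta_*,1)$. Then $\mu_n$ converges weakly to a probability measure $\lambda$ on $\{0,1\}^{\ZZ_+}$. There is $K=K(A,B,C,D,q,\theta)$ such that the marginals $\lambda_m$ of $\lambda$ on the first $m$ sites satisfy
\begin{equation}\label{eq:HD}
\dtv(\mu_{n|m},\lambda_m)\le K\theta^{n},\qquad 1\le m\le n.
\end{equation}
Moreover, there is $\ep>0$ such that for all $m$ and all $1-\ep<t_1\le\dots\le t_m\le1$,
\begin{equation}\label{eq:lambda}
\EE_{\lambda_m}\Big[\prod_{i=1}^mt_i^{\tau_i}\Big]=\frac{A^m}{(1+A)^{2m}}\int_{\RR^m}\prod_{i=1}^m\big(1+t_i+2\sqrt{t_i}\,x_i\big)\,\pi^{(A,1/A,C,D)}_{t_1,\dots,t_m}(\dd x_1,\dots,\dd x_m),
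\end{equation}
where $\pi^{(A,1/A,C,D)}_{t_1,\dots,t_m}$ is the Askey--Wilson signed measure recalled in Section~\ref{sec:AW}.
\end{theorem}

\begin{remark}\label{rem:implies}
These statements contain Theorems 1.2 and 1.4 of \cite{Yang}. Take $\theta=(1+\theta_*)/2$, which depends only on $A,C,q$, and $H^3=\max(K,1)/\theta$. Then both bounds are at most $\theta^n(Hm)^{3m}$. They tend to zero whenever $n-m\to\infty$, and so for $m\le sn/\log n$ with any $s>0$. Formula \eqref{eq:lambda} is the definition of $\lambda_m$ in \cite{Yang}, so that definition does give a consistent family of probability measures. The hypothesis there that excludes $A/C\in\{q^l:l\in\ZZ\}$ when $A,C\ge1$ is not needed. Under that hypothesis we also recover the rate $\theta=\theta_*$ obtained in Yang's proof; see Remark~\ref{rem:endpoint}.
\end{remark}

\subsection{Comparison with related results}
The proof in \cite{Yang} represents $\mu_n$ by the signed measures of \cite{WWY}. It estimates the atoms of their transition kernels, converts bounds on generating functions into total variation bounds, and uses a time reversal identity. Singular parameters require a further limiting argument. None of these steps occurs below.

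Nestoridi and Schmid \cite{NS} proved product approximations on large windows when $\gamma=\delta=0$, in the fan region and in part of the shock region. Schmid and Yang recently proved bounds of the form \eqref{eq:LD} in the fan region \cite{SY3}, and in the shock region under Liggett's condition $B=D=-q$ \cite{SY1}. They compare weighted path measures with their $q=0$ counterparts, using Askey--Wilson expansions in the first case and birth--death chains in the second. Our argument treats all rates in both regions at once, and also gives Theorem~\ref{thm:HD}.

Several of our ingredients have precedents. Recursion in $n$ and monotone comparison with product measures are due to Liggett \cite{Lig}. Sasamoto and Williams \cite{SW} deduced weak convergence of $\mu_n$ from convergence of the current. The limit of the current is known \cite{Lig,USW}, and we reprove the part that we need. Our recursion was suggested by the standard contiguous relation \eqref{eq:contig} for the Askey--Wilson weight, through the correspondence of \cite{USW,BW17}. It is also akin to the expansions in Bernoulli shock measures that hold when $ACq^k=1$ \cite{JM,Sch}. We have not found the recursion itself, or this use of it, in the literature.

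\subsection{Outline of the paper}
Section~\ref{sec:background} collects standard facts. Section~\ref{sec:main} proves the recursion and the bounds \eqref{eq:LD} and \eqref{eq:HD}. Askey--Wilson measures appear only in Section~\ref{sec:AW}, where we check that the limit is given by \eqref{eq:lambda}. Appendix~\ref{app} verifies that the signed measure in that formula is well defined.

\section{Proofs of the main theorems}

\subsection{Background}\label{sec:background}
We regard a signed measure on one site as a vector $u=(u_0,u_1)$, and a signed measure on $n$ sites as an element of $(\RR^2)^{\otimes n}$. We set $\mu_0=1$, and $I$ denotes an identity operator. Let $\sigma=(-1,1)$, and let $\omega$ be the measure on two sites with mass $1$ at $01$ and mass $-1$ at $10$. Then
\begin{equation}\label{eq:omega}
\omega=v\otimes\sigma-\sigma\otimes v\qquad\text{whenever }v_0+v_1=1.
\end{equation}
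Put $r(u)=\beta u_1-\delta u_0=\beta(u_1+ABu_0)$. The generator $\LL_n$, acting on measures, is the sum of the local terms
\[
u\mapsto(\alpha u_0-\gamma u_1)\sigma,\qquad
u\otimes v\mapsto(u_1v_0-qu_0v_1)\omega,\qquad
u\mapsto-r(u)\sigma,
\]
at site $1$, at each bond, and at site $n$ respectively. By irreducibility, $\mu_n$ spans the kernel of $\LL_n$, and hence depends continuously on the rates. The mean number of particles is stationary, so the \emph{current} has two expressions:
\begin{equation}\label{eq:J}
J_n=\alpha\mu_n(\tau_1=0)-\gamma\mu_n(\tau_1=1)=\beta\mu_n(\tau_n=1)-\delta\mu_n(\tau_n=0).
\end{equation}
We write $\mu_n^{A,C}$ and $J_n^{A,C}$ when $A,C$ vary and $q,B,D$ are fixed.

The particle-hole transformation $\tau_i\mapsto1-\tau_{n+1-i}$ exchanges $(A,B)$ with $(C,D)$ and preserves $J_n$. Each statement below is proved for all $B,D$, so it has a \emph{dual} in which the two boundaries exchange roles.

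Two probability measures on one site will be used throughout:
\begin{equation}\label{eq:rho}
\rho=\frac{(1,A)}{1+A},\qquad \kappa=\frac{(1,-AB)}{1-AB}.
\qquad\text{They satisfy}\quad r(\rho)=j(A),\quad r(\kappa)=0.
\end{equation}

\begin{lemma}\label{lem:basic}
\textup{(i)} If $AC=1$, then $J_n=j(A)$.

\textup{(ii)} $J_n^{A,C}$ is nonincreasing in $A$ and in $C$. It is continuous in $C\geq0$, uniformly in $n$.
\end{lemma}

\begin{proof}
(i) When $AC=1$ we have $\alpha\rho_0-\gamma\rho_1=(1-q)\rho_0\rho_1=r(\rho)=j(A)$. By \eqref{eq:omega} with $v=\rho$, the terms of $\LL_n\rho^{\otimes n}$ telescope to zero. Thus $\mu_n=\rho^{\otimes n}$ and $J_n=j(A)$.

(ii) Let $\tilde C\ge C$, and mark the corresponding objects by tildes. Then $\tilde\alpha\le\alpha$ and $\tilde\gamma\ge\gamma$. The basic coupling of the two processes preserves the order $\tilde\tau\le\tau$, so $\tilde\mu_n(\tau_i=1)\le\mu_n(\tau_i=1)$ for all $i$. The second expression in \eqref{eq:J} gives $\tilde J_n\le J_n$. The first gives $J_n\le\tilde J_n+(\alpha-\tilde\alpha)+(\tilde\gamma-\gamma)$. Monotonicity in $A$ is the dual statement.
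\end{proof}

\subsection{Proof of the total variation bounds}\label{sec:main}
A prime marks an object in which $A$ is replaced by $qA$ and $q,B,C,D$ are unchanged.

\begin{proposition}\label{prop:rec}
Let $A>0$ and $C\ge0$, and put $j=j(A)$ and $\eta_n=1-J_n/j$. Then
\begin{align}
\mu_n&=(1-\eta_n)\,\mu_{n-1}\otimes\rho+\eta_n\,\mu'_{n-1}\otimes\kappa, &&n\ge1,\label{eq:rec}\\
(j-J_n)\,J'_{n-1}&=(j-J_{n-1})\,J_n, &&n\ge2.\label{eq:recJ}
\end{align}
\end{proposition}

\begin{proof}
Suppose that \eqref{eq:rec} holds with some real number $\eta$ in place of $\eta_n$. Applying $r$ to the last site and using \eqref{eq:rho} gives $(I\otimes r)\mu_n=(1-\eta)j\mu_{n-1}$. The left side has total mass $J_n$. Hence $\eta=\eta_n$, and
\begin{equation}\label{eq:flux}
(I\otimes r)\mu_n=J_n\,\mu_{n-1}.
\end{equation}
If \eqref{eq:flux} holds for all $A>0$, then by continuity it also holds for $A=0$.

We use induction on $n$, for all $A>0$ together. Since $\rho\ne\kappa$, the measure $\mu_1$ is an affine combination of them, which settles $n=1$. Let $n\ge2$. We can write
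\[
\LL_n=\LL_{n-1}\otimes I+I\otimes T=\LL'_{n-1}\otimes I+I\otimes\widehat T,
\]
where $T$ acts on the last two sites by
\[
T(u\otimes v)=(u_1v_0-qu_0v_1)\,\omega-r(v)\,u\otimes\sigma+r(u)\,\sigma\otimes v,
\]
and $\widehat T$ is given by the same formula with $r'(u)=\beta'(u_1+qABu_0)$ in place of $r(u)$ in the last term. Put
\[
h=\frac{(q+B)(1+A)}{(1-q)(1-AB)},\qquad \xi=h\,\omega+\kappa\otimes\sigma=(1+h)\,\omega+\sigma\otimes\kappa,
\]
where the last equality is \eqref{eq:omega}. From \eqref{eq:rates} and \eqref{eq:rho},
\[
\kappa_1\rho_0-q\kappa_0\rho_1=-jh,\qquad
u_1\kappa_0-qu_0\kappa_1=\frac{r'(u)}{\beta'(1-AB)}=(1+h)\,r'(u).
\]
The final step uses $(1+qA)(1+B)=(1-q)(1-AB)+(q+B)(1+A)$. Therefore
\[
T(\rho\otimes\rho)=0,\qquad T(\kappa\otimes\rho)=-j\,\xi,\qquad \widehat T(u\otimes\kappa)=r'(u)\,\xi\quad\text{for all }u.
\]
Now use $\LL_{n-1}\mu_{n-1}=\LL'_{n-1}\mu'_{n-1}=0$, together with \eqref{eq:rec} for $\mu_{n-1}$ and \eqref{eq:flux} for $\mu'_{n-1}$. We obtain
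\[
\LL_n(\mu_{n-1}\otimes\rho)=-(j-J_{n-1})\,\mu'_{n-2}\otimes\xi,\qquad
\LL_n(\mu'_{n-1}\otimes\kappa)=J'_{n-1}\,\mu'_{n-2}\otimes\xi.
\]
So $\LL_n$ annihilates
\[
J'_{n-1}\,\mu_{n-1}\otimes\rho+(j-J_{n-1})\,\mu'_{n-1}\otimes\kappa.
\]
This signed measure has total mass $Z=j+J'_{n-1}-J_{n-1}$, and $Z\ge j>0$ by Lemma~\ref{lem:basic}(ii). It thus equals $Z\mu_n$. By the first paragraph, \eqref{eq:rec} holds, with $1-\eta_n=J'_{n-1}/Z$ and $\eta_n=(j-J_{n-1})/Z$. These two equalities give \eqref{eq:recJ}.
\end{proof}

The scalar relation \eqref{eq:recJ} is enough to find the limit of the current.

\begin{proposition}\label{prop:current}
\textup{(i)} For all $A,C\ge0$ we have $\liminf_n J_n^{A,C}\ge j(\max(A,C,1))$.

\textup{(ii)} If $A>\max(C,1)$, then $J_n^{A,C}\to j(A)$.
\end{proposition}

\begin{proof}
(i) Let $M=\max(A,C,1)$, and call $(a,c)$ \emph{good} if $\liminf_n J_n^{a,c}\ge j(M)$. By Lemma~\ref{lem:basic}, $(1,1)$ is good, and lowering a coordinate of a good pair keeps it good. We claim that if $a,c\in[1,M]$ and $(qa,c)$ is good, then $(a,c)$ is good. Finitely many applications of the claim show that $(M,1)$ is good. Finitely many applications of its dual then show that $(M,M)$, and hence $(A,C)$, is good.

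To prove the claim, write $J_n=J_n^{a,c}$ and suppose that $\ell=\liminf J_n<j(M)$. Note that $\ell$ is finite by \eqref{eq:J}, and that $j(M)\le j(a)$. Since $c\ge1/a$, Lemma~\ref{lem:basic} gives
\[
0\le j(a)-J_{n-1}\le j(a)-\ell+o(1).
\]
Consider \eqref{eq:recJ} at $(a,c)$ along a subsequence on which $J_n\to\ell$. Its left side is at least $(j(a)-\ell)j(M)-o(1)$. Its right side is at most $(j(a)-\ell)\max(\ell,0)+o(1)$. This is a contradiction.

(ii) Choose $c\in(1/A,1)$ with $q^kc\ne1/A$ for all $k$. Lemma~\ref{lem:basic} gives $J_n^{A,c}\le j(A)$, so $J_n^{A,c}\to j(A)$ by (i). For $u>0$, the dual of \eqref{eq:recJ} reads
\[
\big(j(u)-J_n^{A,u}\big)J_{n-1}^{A,qu}=\big(j(u)-J_{n-1}^{A,u}\big)J_n^{A,u}.
\]
If $J_n^{A,u}\to j(A)$ and $j(u)\neq j(A)$, it follows that $J_n^{A,qu}\to j(A)$. Hence $J_n^{A,q^kc}\to j(A)$ for every $k$. Letting $k\to\infty$ and using the uniform continuity in Lemma~\ref{lem:basic}(ii), we get $J_n^{A,0}\to j(A)$. Finally $J_n^{A,C}\le J_n^{A,0}$, and (i) supplies the matching lower bound.
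\end{proof}

The next estimate contains the bounds for both phases.

\begin{theorem}\label{thm:both}
Let $A>\max(C,1)$ and $\theta\in(\theta_*,1)$. There is $K$ such that for all $0\le k\le n$,
\begin{equation}\label{eq:both}
\dtv\big(\mu_n,\ \mu_k\otimes\rho^{\otimes(n-k)}\big)\le\sum_{i>k}|\eta_i|\le K\theta^k .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:rec}, $\mu_i-\mu_{i-1}\otimes\rho$ is $\eta_i$ times a difference of two probability measures. So $\dtv(\mu_i,\mu_{i-1}\otimes\rho)\le|\eta_i|$. Taking the product with $\rho^{\otimes(n-i)}$ does not change this distance, and the triangle inequality gives the first bound.

For the second, Proposition~\ref{prop:current} gives $J_i\to j(A)$ and $\liminf J_i'\ge j(\max(qA,C,1))$. By \eqref{eq:recJ}, for all large $i$,
\begin{equation}\label{eq:ratio}
|\eta_i|=\frac{J_i}{J'_{i-1}}\,|\eta_{i-1}|\le\theta\,|\eta_{i-1}|,
\end{equation}
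and the second bound follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:LD}]
The dual system is in the high density phase. Apply \eqref{eq:both} to it with $k=n-m$. The law of its last $m$ sites is then within $K\theta^{n-m}$ of $\ber_m(C/(1+C))$. The particle-hole transformation turns this into \eqref{eq:LD}.
\end{proof}

\begin{proof}[Proof of the convergence in Theorem~\ref{thm:HD} and of \eqref{eq:HD}]
For $m\le n\le N$, restricting \eqref{eq:both} to the first $m$ sites gives
\begin{equation}\label{eq:cauchy}
\dtv(\mu_{N|m},\mu_{n|m})\le\sum_{i>n}|\eta_i|\le K\theta^n.
\end{equation}
So $\mu_{n|m}$ converges to a probability measure $\lambda_m$, and letting $N\to\infty$ gives \eqref{eq:HD}. The $\lambda_m$ are consistent, being limits of consistent marginals. They therefore define a measure $\lambda$, which is the weak limit of $\mu_n$.
\end{proof}

\begin{remark}\label{rem:endpoint}
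Unless $qA=C>1$, one may take $\theta=\theta_*$ in Theorem~\ref{thm:both}. Indeed, if $\max(qA,C)\le1$, then $J_i'\ge j(1)$ by Lemma~\ref{lem:basic}. Otherwise $(qA,C)$ lies in the high or low density phase, and $J_i'\to j(\max(qA,C))$ exponentially fast by \eqref{eq:ratio} or its dual. Also $J_i\to j(A)$ exponentially fast. The ratio in \eqref{eq:ratio} is thus at most $\theta_*$ plus an exponentially small term, which gives $|\eta_i|=O(\theta_*^i)$.
\end{remark}

\subsection{Proof of formula \eqref{eq:lambda}}\label{sec:AW}
We show that the two sides of \eqref{eq:lambda} obey the same recursion in $m$. First we recall the definitions from \cite[Section 2]{WWY}.

Write $(z)_k=\prod_{0\le l<k}(1-zq^l)$, let several arguments denote a product of such symbols, and put $y(u)=(u+u^{-1})/2$. Let $\Omega$ be the set of $(a,b,c,d)$ such that $a,b$ are real, $c,d$ are real or conjugate, $ab<1$, $cd<1$, $q^labcd\ne1$ for all $l\ge0$, and no two entries of modulus at least $1$ have as their ratio an integer power of $q$. For such parameters, the signed measure $\nu(\dd x;a,b,c,d)$ has on $(-1,1)$ the density
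\begin{equation}\label{eq:density}
\frac{(q,ab,ac,ad,bc,bd,cd)_\infty}{2\pi(abcd)_\infty\sqrt{1-x^2}}
\left|\frac{(e^{2\mathrm i\phi})_\infty}{(ae^{\mathrm i\phi},be^{\mathrm i\phi},ce^{\mathrm i\phi},de^{\mathrm i\phi})_\infty}\right|^2,\qquad x=\cos\phi.
\end{equation}
For each $k\ge0$ with $|aq^k|\ge1$ it also has an atom at $y(aq^k)$, of mass
\begin{equation}\label{eq:mass}
\frac{(a^{-2},bc,bd,cd)_\infty}{(b/a,c/a,d/a,abcd)_\infty}\cdot
\frac{q^k(1-a^2q^{2k})(a^2,ab,ac,ad)_k}{(q)_k(1-a^2)a^k\prod_{l=1}^k(b-q^la)(c-q^la)(d-q^la)},
\end{equation}
where the second factor is $1$ for $k=0$. The entries $b,c,d$ generate atoms in the same way. For $s<t$ set
\begin{align*}
\pi^C_t&=\nu\big(\,\cdot\,;A\sqrt t,\ \sqrt t/A,\ C/\sqrt t,\ D/\sqrt t\big),\\
P_{s,t}(y(u),\cdot)&=\nu\big(\,\cdot\,;A\sqrt t,\ \sqrt t/A,\ u\sqrt{s/t},\ u^{-1}\sqrt{s/t}\big),
\end{align*}
and let $P_{t,t}$ be the identity kernel. The measure in \eqref{eq:lambda} is
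\begin{equation}\label{eq:multi}
\pi^C_{t_1}(\dd x_1)P_{t_1,t_2}(x_1,\dd x_2)\cdots P_{t_{m-1},t_m}(x_{m-1},\dd x_m).
\end{equation}
Appendix~\ref{app} provides $\ep>0$ such that it is well defined for times in $(1-\ep,1)$. At $t=1$ we have $ab=1$, which lies outside $\Omega$. The density and all masses then acquire a vanishing factor, except for a mass $1$ at $y(A)$. Accordingly, $\pi^C_1$ and $P_{s,1}(x,\cdot)$ are understood as the unit mass at $y(A)$.

We quote one fact about these measures. The Askey--Wilson polynomial $w_k$ \cite{AW} is a polynomial in $x,a,b,c,d,q$, symmetric in $a,b,c,d$, whose leading term in $x$ is $2^k(q^{k-1}abcd)_k\,x^k$. For parameters in $\Omega$ it satisfies $\int w_k\,\dd\nu=\mathbf 1_{k=0}$ \cite[Corollary 2.6 and Theorem 2.7]{WWY}.

Consequently, for a polynomial $f$, the integral $\langle f\rangle_{a,b,c,d}=\int f\,\dd\nu$ is a polynomial in $a,b,c,d,q$, symmetric in $a,b,c,d$, divided by a product of factors $1-q^labcd$ with $l\ge0$. We use this expression to define $\langle f\rangle$ whenever $abcd<1$. It satisfies
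\begin{equation}\label{eq:contig}
\big\langle(1-2ax+a^2)f\big\rangle_{a,b,c,d}=\frac{(1-ab)(1-ac)(1-ad)}{1-abcd}\,\langle f\rangle_{qa,b,c,d}.
\end{equation}
For parameters in $(-1,1)$ there are no atoms, and \eqref{eq:contig} is read off from \eqref{eq:density}. It holds in general because both sides are rational functions.

In particular, for all $C\ge0$ and $0<s\le t<1$, we may view $\pi^C_t$ as a functional on polynomials, continuous in $C$. Symmetry in the last two parameters shows that $P_{s,t}$ maps polynomials to polynomials. It does not depend on $C$. We also have the familiar identity (compare \cite{BW17,WWY})
\begin{equation}\label{eq:CK}
\pi^C_sP_{s,t}=\pi^C_t\qquad\text{on polynomials.}
\end{equation}
To see this, let $f_{k,t}(x)=\prod_{0\le l<k}(1-2Aq^l\sqrt t\,x+A^2q^{2l}t)$. Iterating \eqref{eq:contig} gives
\[
P_{s,t}f_{k,t}=\frac{(t)_k}{(s)_k}f_{k,s},\qquad \pi^C_tf_{k,t}=\frac{(t,AC,AD)_k}{(CD)_k}.
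\]
So \eqref{eq:CK} holds on each $f_{k,t}$. These span the polynomials if $q>0$, and the case $q=0$ follows by continuity.

\begin{proof}[Proof of \eqref{eq:lambda}]
Fix $A>1$, and write $\lambda_m^C$ for the limit with parameter $C\in[0,A)$. Put $g_t(x)=A(1+t+2\sqrt t\,x)/(1+A)^2$. Since $g_1(y(A))=1$, any $t_i$ equal to $1$ drops out of both sides of \eqref{eq:lambda}. It therefore suffices to show, for $0<t_1\le\dots\le t_m<1$, that the generating function of $\lambda_m^C$ equals
\[
G_m^C(t_1,\dots,t_m)=\pi^C_{t_1}\big(g_{t_1}P_{t_1,t_2}(g_{t_2}\cdots P_{t_{m-1},t_m}g_{t_m})\big),\qquad G_0^C=1.
\]

Let $0<C<A$ and $p=j(A)/j(C)$. The dual of \eqref{eq:rec} is
\[
\mu_n^{A,C}=\frac{J_n}{j(C)}\,\frac{(C,1)}{1+C}\otimes\mu_{n-1}^{A,C}+\Big(1-\frac{J_n}{j(C)}\Big)\frac{(-CD,1)}{1-CD}\otimes\mu_{n-1}^{A,qC}.
\]
Restricting to $m$ sites and letting $n\to\infty$ gives
\begin{equation}\label{eq:reclambda}
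\lambda_m^C=p\,\frac{(C,1)}{1+C}\otimes\lambda^C_{m-1}+(1-p)\,\frac{(-CD,1)}{1-CD}\otimes\lambda^{qC}_{m-1}.
\end{equation}
On the other hand, with $c=C/\sqrt t$,
\[
1+t+2\sqrt t\,x=\frac{(1+C)(C+t)}{C}-\frac tC\,(1-2cx+c^2),\qquad 1-p=\frac{(A-C)(AC-1)}{C(1+A)^2}.
\]
So \eqref{eq:contig}, applied to the third parameter, gives for every polynomial $f$
\[
\pi^C_t(g_tf)=p\,\frac{C+t}{1+C}\,\pi_t^Cf+(1-p)\,\frac{t-CD}{1-CD}\,\pi_t^{qC}f.
\]
Take $t=t_1$ and $f=P_{t_1,t_2}(g_{t_2}\cdots)$, or $f=1$ if $m=1$. By \eqref{eq:CK},
\[
G_m^C(t_1,\dots,t_m)=p\,\frac{C+t_1}{1+C}\,G^C_{m-1}(t_2,\dots,t_m)+(1-p)\,\frac{t_1-CD}{1-CD}\,G_{m-1}^{qC}(t_2,\dots,t_m).
\]
This is \eqref{eq:reclambda} written for generating functions. Hence the assertion for $m-1$ and all $C\in[0,A)$ implies the assertion for $m$ and all $C\in(0,A)$.

To complete the induction we let $C\downarrow0$. We know that $G_m^C$ is continuous in $C$. For $C\in[0,1/A]$, Lemma~\ref{lem:basic} gives $j(A)\le J_i^{A,C}\le J_i^{A,0}$, so $|\eta_i|$ is largest at $C=0$. By \eqref{eq:cauchy}, the convergence $\mu^{A,C}_{n|m}\to\lambda_m^C$ is uniform on this interval. Thus $\lambda_m^C$ is also continuous at $C=0$. This proves \eqref{eq:lambda} and completes the proof of Theorem~\ref{thm:HD}.
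\end{proof}

\appendix
\section{The signed measure in \eqref{eq:lambda} is well defined}\label{app}
Choose $\ep>0$ so that every $t\in(1-\ep,1)$ satisfies $t>\max(q,D^2)$ and, if $C>0$, the number $At/C$ is not an integer power of $q$. This is possible because such powers do not accumulate at $A/C$. Let $V_t$ consist of $[-1,1]$ and the finitely many points $y(u)$ with $u>1$ of the form $Aq^k\sqrt t$ or $Cq^k/\sqrt t$, where $k\ge0$. By the choice of $\ep$, the parameters of $\pi_t^C$ lie in $\Omega$, and $\pi^C_t$ is carried by $V_t$.

Let $1-\ep<s<t<1$ and $x=y(u)\in V_s$, with $|u|=1$ or $u>1$. The parameters $(a,b,c,d)$ of $P_{s,t}(x,\cdot)$ satisfy $ab=t$, $cd=s/t$, $abcd=s$ and $|b|,|d|<1$. Atoms generated by $a$ lie in $V_t$. There are three cases for $c$.
\begin{enumerate}
\item If $|u|=1$, then $|c|<1$, and $c$ generates no atoms.
\item If $u=Cq^k/\sqrt s$, then $c=Cq^k/\sqrt t$. The ratio $a/c$ is not a power of $q$, and the atoms generated by $c$ lie in $V_t$.
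\item If $u=Aq^k\sqrt s$, then $c/a=q^ks/t$ is not a power of $q$, since $q<s/t<1$. The masses of the atoms generated by $c$ contain the factor $(ad)_\infty=(q^{-k})_\infty=0$.
\end{enumerate}
So the parameters lie in $\Omega$ and $P_{s,t}(x,\cdot)$ is carried by $V_t$. For fixed $s,t$ its total variation is bounded over $x\in V_s$. Indeed, for $x\in[-1,1]$ we have $|c|=|d|=\sqrt{s/t}<1$, so the factors of \eqref{eq:density} and \eqref{eq:mass} that depend on $c,d$ are bounded, and $V_s$ has only finitely many other points. Therefore \eqref{eq:multi} is a finite signed measure with compact support, and the right side of \eqref{eq:lambda} is the iterated integral $G_m^C$.

\end{document}
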